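\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\si}{\sigma}
\newcommand{\fa}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\allowdisplaybreaks

\title{Two-component Glauber-Kawasaki dynamics with arbitrary killing rate:\\
the Stefan limit and its optimal error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
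\noindent
We study two exclusion processes on the $d$-dimensional discrete torus of side $N$, with possibly different jump rates, whose particles annihilate in pairs at rate $K$ when they share a site. De Masi, Funaki, Presutti and Vares derived the two-phase Stefan problem from this system for $K\le\delta(\log N)^{1/2}$ and initial laws close in entropy to regular product measures. We prove this limit for every diverging $K$, including $K=\infty$, assuming only that the initial difference of the two densities converges weakly. Moreover, the dynamics produces a mean square error of order at most $K^{-1}+g_d(N)N^{-2}$, uniformly in time, where $g_d(N)=N,\log N,1$ for $d=1$, $d=2$, $d\ge3$. This bound is optimal in both $K$ and $N$. The proof combines an $H^{-1}$ estimate for the basic coupling with a correlation estimate for weak killing.
\end{abstract}

\section{Introduction}

Two diffusing species which destroy each other at rate $K$ are described by the system
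\begin{equation}\label{eq:RD}
\partial_tu_i=d_i\De u_i-Ku_1u_2,\qquad i=1,2.
\end{equation}
As $K\to\infty$ the species come to occupy disjoint regions, and the boundary between them moves according to a two-phase Stefan problem \cite{DHMP}, \cite{CDHMN}. De Masi, Funaki, Presutti and Vares \cite{DFPV} obtained this free boundary problem directly from a particle system on a lattice of size $N$, by letting $K$ diverge together with $N$. They compare the system with a product measure by the relative entropy method, in the form of \cite{JM}. The resulting Gronwall factor $e^{CK^2t}$ restricts them to $K\le\delta(\log N)^{1/2}$. It also requires the initial law to have entropy $O(N^{d-\delta_0})$ relative to a product measure whose densities are regular and stay away from $0$ and $1$ in a prescribed way. Hayashi \cite{H1}, \cite{H2} extended the method to unbalanced reactions and to nonlinear diffusion, with the same or a stronger restriction on $K$.

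In this paper we remove all these restrictions for the model of \cite{DFPV}. The Stefan problem is obtained whenever $K\to\infty$, which is also necessary, and for any initial law with a macroscopic profile. We further determine the order of the largest possible error, for every $N$ and every $K\ge1$.

The proof has two probabilistic parts and a short analytic one. First, we couple two copies of the system with different killing rates and show that they stay close. This allows us to replace $K$ by one convenient value, a small multiple of $N^2/g_d(N)$. Second, we show that at this value the correlations are small enough to force the \emph{mean} densities to segregate. The mean densities then solve the Stefan problem up to a small error, and the stability of that problem in $H^{-1}$ completes the argument.

\subsection{Model}

Let $\T_N^d=(\Z/N\Z)^d$ with $N\ge3$. Sums over $b=\{x,y\}$ run over its unordered nearest neighbor bonds. A configuration is $\si=(\si_{i,x})\in\{0,1\}^{V}$, where $V=\{1,2\}\times\T_N^d$ and $\si_{i,x}=1$ means that there is a particle of type $i$ at $x$. The map $\theta_{i,b}$ exchanges $\si_{i,x}$ and $\si_{i,y}$. The map $\theta_x$ removes both particles at $x$ if $\si_{1,x}=\si_{2,x}=1$, and does nothing otherwise. For $d_1,d_2>0$ set
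$$
L_0f=\sum_{i=1}^2d_i\sum_b(f\circ\theta_{i,b}-f),\qquad
L_Gf=\sum_{x\in\T_N^d}(f\circ\theta_x-f).
$$
Let $\si^N(t)$ be the Markov process generated by $N^2L_0+KL_G$. We also allow $K=\infty$, meaning that $\theta_x$ is applied as soon as $x$ carries both types, at time $0$ too. The empirical measures on $\T^d=(\R/\Z)^d$ and the signed density are
$$
\alpha_i^N(t)=\frac1{N^d}\sum_x\si^N_{i,x}(t)\,\delta_{x/N},\qquad
\eta^N_x(t)=\si^N_{1,x}(t)-\si^N_{2,x}(t).
$$

A function $f$ on $\T_N^d$ is identified with the step function on $\T^d$ equal to $f(x)$ on the cube of side $1/N$ centered at $x/N$, and a function on $\T^d$ with the measure of that density. We write $\lan\cdot,\cdot\ran$ for integration over $\T^d$ and $\|\cdot\|_p$ for the norm of $L^p(\T^d)$. The $H^{-1}$ norm and the bounded Lipschitz norm are
$$
\|f\|_{-1}^2=|\hat f(0)|^2+\sum_{k\in\Z^d\setminus\{0\}}\frac{|\hat f(k)|^2}{4\pi^2|k|^2},\qquad
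\|\alpha\|_{BL}=\sup_{\|\fa\|_\infty\le1,\ \|\nabla\fa\|_\infty\le1}\lan\alpha,\fa\ran .
$$
Note that $\|f\|_{-1}\le\|f\|_2$ and $\|f\|_{BL}\le\min\{\|f\|_1,\sqrt2\|f\|_{-1}\}$.

\subsection{Main results}

The hydrodynamic limit needs only the following two assumptions.
\begin{itemize}
\item[(A1)] There is a measurable $w_0\colon\T^d\to[-1,1]$ such that $\lan\alpha_1^N(0)-\alpha_2^N(0),\fa\ran\to\lan w_0,\fa\ran$ in probability for every $\fa\in C^\infty(\T^d)$.
\item[(A2)] $K=K(N)\in(0,\infty]$ tends to $\infty$ as $N\to\infty$.
\end{itemize}
The hypotheses of \cite{DFPV} imply (A1) by the entropy inequality. Put $\cD(s)=d_1s^+-d_2s^-$. Given $w_0$, we denote by $w$ the weak solution of
\begin{equation}\label{eq:P}
\partial_tw=\De\cD(w)\quad\text{on }\T^d,\qquad w(0)=w_0,
\end{equation}
and we set $u_1=w^+$ and $u_2=w^-$, so that $u_1u_2=0$.

\begin{theorem}\label{thm:limit}
Assume (A1) and (A2). Then, for $i=1,2$ and all $0<\tau<T$,
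$$
\sup_{\tau\le t\le T}\|\alpha_i^N(t)-u_i(t)\|_{BL}\longrightarrow0\quad\text{in probability.}
$$
\end{theorem}

Time $0$ has to be excluded because the initial densities need not be segregated. Theorem \ref{thm:limit} is a consequence of a non-asymptotic estimate. Let
$$
g=g_d(N)=\begin{cases}N,&d=1,\\ \log N,&d=2,\\ 1,&d\ge3,\end{cases}
\qquad\qquad \varepsilon^2=\frac1K+\frac{g_d(N)}{N^2}.
$$

\begin{theorem}\label{thm:rate}
Let $N\ge3$, $K\in(0,\infty]$, the law of $\si^N(0)$ and the measurable function $w_0\colon\T^d\to[-1,1]$ be arbitrary, and put $\cR=E\|\eta^N(0)-w_0\|_{-1}^2+\varepsilon^2$.\\
{\rm(1)} There is a constant $C$, depending only on $d,d_1,d_2$, such that for every $t\ge0$
\begin{equation}\label{eq:main}
E\|\eta^N(t)-w(t)\|_{-1}^2+\sum_{i=1}^2\int_t^{t+1}E\|\alpha_i^N(s)-u_i(s)\|_{BL}^2\,ds\le C\cR .
\end{equation}
{\rm(2)} For $0<\tau<T$ and $\fa\in C^\infty(\T^d)$ there is $C'=C'(d,d_1,d_2,\tau,T,\fa)$ such that
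$$
E\sup_{\tau\le t\le T}|\lan\alpha_i^N(t)-u_i(t),\fa\ran|\le C'\cR^{1/3},\qquad i=1,2.
$$
\end{theorem}

The bound \eqref{eq:main} cannot be improved, even when there is no initial error. Consider deterministic initial configurations, with $w_0=\eta^N(0)$. Let $\mathcal E_1$ and $\mathcal E_2$ be the suprema, over these configurations and over $t\ge0$, of the first and of the second term on the left of \eqref{eq:main}.

\begin{theorem}\label{thm:sharp}
There is $c=c(d,d_1,d_2)>0$ such that, for all $N\ge3$ and $K\in[1,\infty]$,
$$
\mathcal E_1\ge c\,\frac{g_d(N)}{N^2},\qquad \mathcal E_2\ge\frac cK .
$$
Hence $\mathcal E_1+\mathcal E_2$ is exactly of order $\varepsilon^2$. If $d_1\ne d_2$, then already $\mathcal E_1\ge c\,\varepsilon^2$.
\end{theorem}

We use the same notion of solution as \cite{DFPV}.

\begin{defn}
A bounded function $w$ on $[0,\infty)\times\T^d$ is a weak solution of \eqref{eq:P} if
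$$
\int_0^\infty\big\{\lan w,\partial_t\psi\ran+\lan\cD(w),\De\psi\ran\big\}dt=-\lan w_0,\psi(0)\ran
$$
for every compactly supported $\psi\in C^{1,2}([0,\infty)\times\T^d)$.
\end{defn}

Existence and uniqueness are recalled in Section \ref{sec:PDE}. Equation \eqref{eq:P} is the weak form of the Stefan problem without latent heat \cite{DHMP}: each $u_i$ solves the heat equation with coefficient $d_i$ where it is positive, and the two fluxes into the interface are equal.

\begin{rem}
{\rm(1)} Theorems \ref{thm:limit} and \ref{thm:rate} hold, with the same proofs, if a pair at $x$ is killed at any configuration dependent rate $c_x(\si)\ge K$. Indeed, the killing rate of $\si^N$ enters only through \eqref{eq:kill}.\\
{\rm(2)} The optimal order is obtained at each time for the signed density, and in mean square over time for each species. We do not claim that the exponent in Theorem \ref{thm:rate}(2) is optimal. Theorem \ref{thm:sharp} concerns the worst initial data; particular data may converge faster.
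\end{rem}

The comparison of two killing rates is Theorem \ref{thm:couple}, proved in Section \ref{sec:couple}. The correlation estimate is Theorem \ref{thm:weak}, proved in Section \ref{sec:weak}. Section \ref{sec:PDE} treats the mean densities, and Section \ref{sec:proofs} contains the proofs of the three theorems above.

Funaki \cite{F99} derived \eqref{eq:P} from a related model with instantaneous annihilation, so the endpoint $K=\infty$ of Theorem \ref{thm:limit} has an earlier counterpart. One-dimensional models for Stefan problems are studied in \cite{Ko}, \cite{LV}, and a two-species model with creation and annihilation in \cite{Sa}. If $\si_2$ is replaced by $1-\si_2$, our system becomes a two-lane exclusion process. Under hyperbolic scaling, such processes are treated for any diverging rate of lane change in \cite{ABBS}.

Several of our tools are classical. The basic coupling and the counting of opposite discrepancies come from \cite{Li}, \cite{Re}. Couplings are used for quantitative limits of zero-range processes in \cite{MMM}. The $H^{-1}$ norm is used for hydrodynamic limits in \cite{CY}, \cite{GOVW}, among others. Following a single discrepancy through annihilations is a device of \cite{CRS}, and controlling Dirichlet forms by entropy production goes back to \cite{GPV}. As far as we know, Theorems \ref{thm:couple} and \ref{thm:weak} are new.

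\section{Coupling method}\label{sec:couple}

In this section and the next, time is microscopic. The generator is $L_0+\ka L_G$, so that $\ka=K/N^2$ and one unit of macroscopic time has length $N^2$. Throughout the paper $C,c>0$ depend only on $d,d_1,d_2$, unless stated otherwise. We write
$$
(f,h)=\sum_xf(x)h(x),\qquad \De^1f(x)=\sum_{y:|y-x|=1}\{f(y)-f(x)\},
$$
and $|f|_*^2=(f,(-\De^1)^{-1}f)$ when $\sum_xf(x)=0$. At most $N^d$ killings ever occur, and therefore
\begin{equation}\label{eq:kill}
E\int_0^\infty\sum_x\si_{1,x}(t)\si_{2,x}(t)\,dt\le\frac{N^d}\ka .
\end{equation}

The main result of this section is the following.

\begin{theorem}\label{thm:couple}
Let $\si(t)$ and $\si'(t)$ have killing rates $\ka,\ka'\in(0,\infty]$ and the same deterministic initial configuration. Put $\xi_i=\si_i-\si_i'$, $\xi=\xi_1-\xi_2$ and $\La_i=\{x:\xi_{i,x}\ne0\}$. The two processes can be coupled so that
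\begin{align}
\sup_{t\ge0}E|\xi(t)|_*^2&\le CN^d\Big(\frac1\ka+\frac1{\ka'}\Big),\label{eq:c1}\\
E\int_0^{N^2}|\La_i(t)|^2dt&\le CN^{2d}\Big(\frac1\ka+\frac1{\ka'}+g\Big),\qquad i=1,2.\label{eq:c2}
\end{align}
\end{theorem}

Here $\sum_x\xi_x=0$ at all times, since exchanges and killings preserve $\sum_x(\si_{1,x}-\si_{2,x})$. The proof is given after some preparations.

\subsection{Estimates on the Green function}

For $m\in[N^{-2},1]$ let $G_m$ solve $(m-\De^1)G_m=1_{\{0\}}$ on $\T_N^d$, and put $G=G_{N^{-2}}$. Let $\tau_b$ be the permutation of $\T_N^d$ which transposes the endpoints of $b$.

\begin{lem}\label{lem:green}
{\rm(1)} $0\le G_m\le G\le Cg$. If $m=\ell^{-2}$ and $|z|_\infty\le4\ell$, then $G_m(z)\ge c\ell^{2-d}$.\\
{\rm(2)} If $m\le m'$, then $0\le G_m-G_{m'}\le Cg(1-m/m')$.\\
{\rm(3)} There is $R_m\in[0,1]$ such that, for all $x\ne y$,
$$
\sum_b\{G_m(\tau_bx-\tau_by)-G_m(x-y)\}=2mG_m(x-y)-R_m1_{\{|x-y|=1\}} .
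$$
{\rm(4)} If $|x-y|=1$, then $|1_{\{x\}}-1_{\{y\}}|_*^2=(1-N^{-d})/d$.\\
{\rm(5)} For every $f$ on $\T_N^d$ we have $\|f\|_{-1}^2\le2N^{-d-2}(f,G*f)$. If $\sum_xf(x)=0$, then $(f,G*f)\le|f|_*^2$.
\end{lem}

\begin{proof}
We have $G_m=\int_0^\infty e^{-ms}p_s\,ds$, where $p_s$ is the heat kernel of $\De^1$. Part (1) follows from two standard consequences of the local central limit theorem, see \cite{LL}: $p_s\le C\{(1+s)^{-d/2}+N^{-d}\}$, and $p_s(z)\ge c\ell^{-d}$ if $\ell\ge1$, $\ell^2\le s\le2\ell^2$ and $|z|_\infty\le4\ell$.

Part (2) follows from $G_m-G_{m'}=(m'-m)G_m*G_{m'}$ and $\sum_zG_{m'}(z)=1/m'$.

In (3), the sum equals $2\De^1G_m(x-y)=2mG_m(x-y)$ unless $x$ and $y$ are neighbors. In that case the bond $\{x,y\}$ contributes $0$ instead of $R_m:=2\{G_m(0)-G_m(e_1)\}$, where $e_1$ is a unit vector. The equation for $G_m$ at the origin gives $R_m=(1-mG_m(0))/d\in[0,1]$. In the same way, if $-\De^1G_0=1_{\{0\}}-N^{-d}$, then $2\{G_0(0)-G_0(e_1)\}=(1-N^{-d})/d$, which is (4).

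For (5), note that $\|f\|_{-1}^2\le2\sup\lan f,\fa\ran^2$, the supremum being over $\|\fa\|_2^2+\|\nabla\fa\|_2^2\le1$. Let $\fa_N(x)$ be the average of such a $\fa$ over the cube of $x$. By Jensen's inequality, $(\fa_N,(N^{-2}-\De^1)\fa_N)\le N^{d-2}$. Hence, by the Schwarz inequality,
$$
\lan f,\fa\ran^2=N^{-2d}(f,\fa_N)^2\le N^{-d-2}(f,G*f).
$$
The last assertion is clear from the spectral decomposition of $\De^1$.
\end{proof}

\subsection{Calculation of the $H^{-1}$ norm}

We use the basic coupling for the exchanges. Fix $i$ and $b=\{x,y\}$. If $\xi_{i,x}\xi_{i,y}\ge0$, then $\theta_{i,b}$ is applied to both copies together at rate $d_i$. If $\xi_{i,x}\xi_{i,y}=-1$, it is applied to each copy alone at rate $d_i$, and either move makes $\xi_{i,x}=\xi_{i,y}=0$. Each copy performs its own killings, with independent clocks.

Let $\bar L_0$ be the generator of the coupled exchanges. For any function $F$ of the pair,
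\begin{equation}\label{eq:dynkin}
EF(t)-F(0)=E\int_0^t\bar L_0F(s)\,ds+EJ_F(t),
\end{equation}
where $J_F(t)$ is the sum of the increments of $F$ caused by killings up to time $t$. If a rate is infinite, an exchange and the killings it triggers are regarded as successive moves, and the killings at time $0$ are counted in $J_F$.

\begin{prop}\label{prop:H-1}
For every $t\ge0$ and $i=1,2$,
\begin{gather}
E|\xi(t)|_*^2+E\int_0^t\sum_{b=\{x,y\}}(\xi_{i,x}\xi_{i,y})^+ds\le CN^d\Big(\frac1\ka+\frac1{\ka'}\Big),\label{eq:same}\\
E\int_0^t\sum_{b=\{x,y\}}(\xi_{i,x}\xi_{i,y})^-ds\le CN^d.\label{eq:opp}
\end{gather}
\end{prop}

\begin{proof}
By linearity $\bar L_0\xi=\De^1(d_1\xi_1-d_2\xi_2)$. A move of type $i$ on $b=\{x,y\}$ changes $\xi$ by a multiple of $1_{\{x\}}-1_{\{y\}}$. The rate times the square of this multiple is $d_i(\xi_{i,x}-\xi_{i,y})^2$ if $\xi_{i,x}\xi_{i,y}\ge0$, and it is $2d_i$ otherwise. In both cases it equals
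$$
d_i\{\xi_{i,x}^2+\xi_{i,y}^2-2(\xi_{i,x}\xi_{i,y})^+\}\ge0 .
$$
Each site lies on $2d$ bonds. Thus, by Lemma \ref{lem:green}(4),
\begin{align*}
\bar L_0|\xi|_*^2
&\le-2(\xi_1-\xi_2,d_1\xi_1-d_2\xi_2)+\sum_id_i\Big\{2(\xi_i,\xi_i)-\frac2d\sum_b(\xi_{i,x}\xi_{i,y})^+\Big\}\\
&=2(d_1+d_2)(\xi_1,\xi_2)-\frac2d\sum_id_i\sum_b(\xi_{i,x}\xi_{i,y})^+ .
\end{align*}
The diagonal terms have cancelled exactly. Moreover $\xi_{1,x}\xi_{2,x}\le\si_{1,x}\si_{2,x}+\si'_{1,x}\si'_{2,x}$, and killings do not change $\xi$. So \eqref{eq:same} follows from \eqref{eq:dynkin} and \eqref{eq:kill}.

Next take $F=|\La_i|$. Then $\bar L_0F=-4d_i\sum_b(\xi_{i,x}\xi_{i,y})^-$ and $F(0)=0$. Each killing changes $F$ by one, so $|J_F|\le2N^d$. This gives \eqref{eq:opp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:couple}}

The bound \eqref{eq:c1} is contained in \eqref{eq:same}. Proposition \ref{prop:H-1} also says that discrepancies are seldom adjacent. To deduce that there are few of them, we use a Lyapunov function in which each point interacts with one partner only, so that adding or removing a point is cheap.

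For $\La\subset\T_N^d$ with $|\La|=n\ge1$, put $m(n)=n^{2/d}N^{-2}\in[N^{-2},1]$ and
$$
\Psi(\La)=\max_{\mathcal M}\sum_{\{x,y\}\in\mathcal M}G_{m(n)}(x-y).
$$
The maximum is over all families $\mathcal M$ of disjoint pairs of points of $\La$, and $\Psi(\emptyset)=0$. Let $\pi(\La)$ be the number of bonds with both endpoints in $\La$.

\begin{lem}\label{lem:match}
We have $0\le\Psi(\La)\le CgN^d$ and $|\Psi(\La\cup\{x\})-\Psi(\La)|\le Cg$. Moreover,
\begin{equation}\label{eq:match}
\sum_b\{\Psi(\tau_b\La)-\Psi(\La)\}\ge cN^{-d}(|\La|^2-1)-\pi(\La).
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{lem:green}(1). For fixed $m$, adding a point changes the maximum by at most $\max G_m\le Cg$. Since $1-m(n)/m(n+1)\le2/(n+1)$, Lemma \ref{lem:green}(2) shows that replacing $m(n)$ by $m(n+1)$ changes it by at most $Cg$ as well.

The inequality \eqref{eq:match} is trivial for $n\le1$, so let $n\ge2$. Take an optimal $\mathcal M$ for $\La$ and use its image under $\tau_b$ as a competitor for $\tau_b\La$. By Lemma \ref{lem:green}(3), the left hand side of \eqref{eq:match} is at least $2m(n)\Psi(\La)-\pi(\La)$.

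Put $\ell=Nn^{-1/d}$, so that $m(n)=\ell^{-2}$, and $k=\lfloor(n/2)^{1/d}\rfloor\ge n^{1/d}/4$. Divide the torus into $k^d\le n/2$ boxes of $|\cdot|_\infty$-diameter at most $N/k\le4\ell$. Pairing points within each box leaves at most $n/2$ points unpaired, and so produces at least $n/4$ pairs. By Lemma \ref{lem:green}(1), $m(n)\Psi(\La)\ge cn\ell^{-d}=cn^2N^{-d}$.
\end{proof}

We apply \eqref{eq:dynkin} to $F=\Psi(\La_i)$ and $t=N^2$. A joint exchange of type $i$ on $b$ maps $\La_i$ to $\tau_b\La_i$. On a bond with $\xi_{i,x}\xi_{i,y}=-1$ we have $\tau_b\La_i=\La_i$, while the actual move removes two points. Therefore
$$
\bar L_0F\ge d_i\big\{cN^{-d}(|\La_i|^2-1)-\pi(\La_i)\big\}-Cg\sum_b(\xi_{i,x}\xi_{i,y})^- .
$$
Each killing adds or removes one point of $\La_i$, so $|J_F|\le CgN^d$. Finally, $\pi(\La_i)=\sum_b|\xi_{i,x}\xi_{i,y}|$ is controlled by Proposition \ref{prop:H-1}. We obtain
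$$
N^{-d}E\int_0^{N^2}(|\La_i|^2-1)\,dt\le CN^d\Big(\frac1\ka+\frac1{\ka'}+g\Big).
$$
Since $N^2\le N^{2d}$, this proves \eqref{eq:c2}.\qed

\section{Correlations under weak killing}\label{sec:weak}

In this section $\ka<\infty$ and the initial configuration is deterministic. Let $\mu_t$ be the law of $\si(t)$, and set
$$
\rho_{i,x}(t)=E\si_{i,x}(t),\qquad z_x(t)=E\si_{1,x}(t)\si_{2,x}(t),\qquad
X=\int_0^{N^2}\sum_x\rho_{1,x}\rho_{2,x}\,dt .
$$

\begin{theorem}\label{thm:weak}
There is $c_0=c_0(d,d_1,d_2)>0$ such that, for $\ka=c_0/g$,
$$
\sup_{t\le N^2}\sum_{v,v'\in V}|\Cov(\si_v(t),\si_{v'}(t))|\le CN^d,\qquad X\le CgN^d .
$$
\end{theorem}

The means satisfy
\begin{equation}\label{eq:mean}
\partial_t\rho_i=d_i\De^1\rho_i-\ka z .
\end{equation}
Multiplying by $\rho_i$, summing and integrating, we get
\begin{equation}\label{eq:energy}
\sum_id_i\int_0^\infty\sum_{b=\{x,y\}}(\rho_{i,x}-\rho_{i,y})^2dt\le N^d .
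\end{equation}

Write the generator as $L=\sum_ac_a(\theta_a-I)$, where $\theta_a$ acts on functions by composition. The index $a$ is either $(i,b)$, with $c_a=d_i$, or a site $x$, with $c_a=\ka$. Define
$$
\lambda_{a,t}=\mu_t\circ\theta_a^{-1}-\mu_t,\qquad
\gamma_a(t)=\frac12\sum_\si|\lambda_{a,t}(\si)|,\qquad
Y=\int_0^{N^2}\sum_ac_a\gamma_a(t)^2dt .
$$
We bound the covariances in terms of $Y$, and then $Y$ in terms of $\ka X$. In both steps the constants do not depend on $\ka$.

\subsection{Estimate on the covariances}

\begin{prop}\label{prop:cov}
For $t\le N^2$ we have $\sum_{v,v'}|\Cov(\si_v(t),\si_{v'}(t))|\le4Y$. Moreover, there is $C_1=C_1(d,d_1,d_2)$ such that
\begin{equation}\label{eq:cov}
\int_0^{N^2}\sum_x|\Cov(\si_{1,x}(t),\si_{2,x}(t))|\,dt\le C_1gY .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a covariance formula.}
Attach to each $a$ a Poisson clock of rate $c_a$. Let $\Phi_t$ be the composition, in chronological order, of the maps $\theta_a$ whose clocks ring before $t$. Two configurations driven by the same clocks form a Markov process with generator $L^{(2)}=\sum_ac_a(\theta_a\otimes\theta_a-I\otimes I)$, and
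$$
L^{(2)}-L\otimes I-I\otimes L=\sum_ac_a(\theta_a-I)\otimes(\theta_a-I).
$$
For functions $f,h$, consider $s\mapsto(\mu_s\otimes\mu_s)\big(e^{(t-s)L^{(2)}}f\otimes h\big)$. At $s=t$ it equals $\mu_t(f)\mu_t(h)$. At $s=0$ it equals $\mu_t(fh)$, because $\mu_0$ is a point mass. Differentiating in $s$ gives
\begin{equation}\label{eq:formula}
\Cov_{\mu_t}(f,h)=\int_0^t\sum_ac_aE\big[\lambda_{a,s}(f\circ\Phi_{t-s})\,\lambda_{a,s}(h\circ\Phi_{t-s})\big]ds .
\end{equation}

\emph{Step 2: reduction to single discrepancies.}
Call a pair of configurations $e=(\si,\tilde\si)$ elementary if they differ at exactly one point $(i,x)\in V$, called the discrepancy. Every $\theta_a$ maps elementary pairs to elementary pairs. Indeed, $\theta_{i,b}$ moves the discrepancy to $(i,\tau_bx)$. The only other map which can affect it is $\theta_x$, and only if the two states at $x$ are $(1,1)$ and one of $(1,0),(0,1)$. The first then becomes $(0,0)$, so the discrepancy changes its type and stays at $x$. Let $v_t^e$ be the discrepancy of $(\Phi_t\si,\Phi_t\tilde\si)$.

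For $a=(i,\{x,y\})$, let $p(\omega)$ and $q(\omega)$ be the $\mu_s$-probabilities that $(\si_{i,x},\si_{i,y})$ equals $(1,0)$ and $(0,1)$, respectively, and that the remaining variables equal $\omega$. With the analogous notation for the two variables at a site $x$, we have
\begin{equation}\label{eq:lambda}
\begin{aligned}
\lambda_{(i,b),s}&=\sum_\omega\{p(\omega)-q(\omega)\}(\delta_{01\omega}-\delta_{10\omega}),&\gamma_{(i,b)}&=\sum_\omega|p(\omega)-q(\omega)|,\\
\lambda_{x,s}&=\sum_\omega\mu_s(11\omega)(\delta_{00\omega}-\delta_{11\omega}),&\gamma_x&=z_x .
\end{aligned}
\end{equation}
Each difference of point masses here is a sum of two elementary ones. Thus $\lambda_{a,s}=\sum_e\beta_e(\delta_\si-\delta_{\tilde\si})$, where $e=(\si,\tilde\si)$ runs over elementary pairs and the coefficients $\beta_e=\beta_e(a,s)$ satisfy $\sum_e|\beta_e|\le2\gamma_a(s)$. Since $|(\Phi_t\si)_v-(\Phi_t\tilde\si)_v|=1_{\{v_t^e=v\}}$, formula \eqref{eq:formula} yields
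\begin{equation}\label{eq:cov2}
|\Cov(\si_v(t),\si_{v'}(t))|\le\int_0^t\sum_ac_a\sum_{e,e'}|\beta_e\beta_{e'}|\,P(v^e_{t-s}=v,\ v^{e'}_{t-s}=v')\,ds .
\end{equation}
Summing over $v$ and $v'$ proves the first assertion.

\emph{Step 3: collisions of two discrepancies.}
Fix $e,e'$ and write $v_t^e=(i_t,x_t)$ and $v_t^{e'}=(i_t',x_t')$. We compute the drift of $G(x_t-x_t')$, to which killings do not contribute. If $i_t\ne i_t'$, the two positions are moved by different clocks, and the drift is
$$
(d_1+d_2)\De^1G(x_t-x_t')=(d_1+d_2)\big\{N^{-2}G(x_t-x'_t)-1_{\{x_t=x_t'\}}\big\}.
$$
If $i_t=i_t'$, the drift is zero when $x_t=x_t'$. Otherwise it is at most $2d_{i_t}N^{-2}G(x_t-x_t')$, by Lemma \ref{lem:green}(3). Since $0\le G\le Cg$, Dynkin's formula gives
$$
\int_0^{N^2}P(x_t=x_t',\ i_t\ne i_t')\,dt\le Cg ,
$$
uniformly in $e$, $e'$ and $\ka$. Now take $v=(1,x)$ and $v'=(2,x)$ in \eqref{eq:cov2}, sum over $x$ and integrate over $t\le N^2$. This gives \eqref{eq:cov}.
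\end{proof}

\subsection{Entropy estimate}

\begin{prop}\label{prop:ent}
We have $Y\le15N^d+4\ka X$.
\end{prop}

\begin{proof}
The entropy of $\mu_t$ may change by a large amount per killing, because the densities are small where killings occur. We remove this effect by subtracting the corresponding functional of the means:
$$
\mathcal H(t)=\sum_\si\mu_t(\si)\log\mu_t(\si)-\sum_{v\in V}\rho_v(t)\log\rho_v(t).
$$
This function is continuous, $\mathcal H(0)=0$ and $\mathcal H(t)\ge-2N^d\log2$. For $t>0$ the support of $\mu_t$ is the set of configurations reachable from $\si(0)$. This set does not depend on $t$, and every $\theta_a$ maps it into itself. Hence $\mathcal H$ is smooth for $t>0$. Terms whose probabilities vanish identically are omitted below.

In the notation of \eqref{eq:lambda},
$$
\frac d{dt}\sum_\si\mu_t\log\mu_t=-\sum_{i,b}d_i\sum_\omega(p-q)\log\frac pq+\ka\sum_x\sum_\omega\mu_t(11\omega)\log\frac{\mu_t(00\omega)}{\mu_t(11\omega)} .
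$$
By Jensen's inequality, the last sum over $\omega$ is at most $z_x\log(1/z_x)$. On the other hand, by \eqref{eq:mean},
$$
\frac d{dt}\sum_v\rho_v\log\rho_v=-\sum_{i,b}d_i(\rho_{i,x}-\rho_{i,y})\log\frac{\rho_{i,x}}{\rho_{i,y}}-\ka\sum_xz_x\{2+\log(\rho_{1,x}\rho_{2,x})\}.
$$
Subtracting, and applying $\log u\le u-1$ to $u=\rho_{1,x}\rho_{2,x}/z_x$, we obtain
$$
\mathcal H'(t)\le-\sum_{i,b}d_iI_{i,b}+\ka\sum_x(z_x+\rho_{1,x}\rho_{2,x}),
$$
where
$$
I_{i,b}=\sum_\omega(p-q)\log\frac pq-(\rho_{i,x}-\rho_{i,y})\log\frac{\rho_{i,x}}{\rho_{i,y}} .
$$
Together with \eqref{eq:kill}, this gives
\begin{equation}\label{eq:I}
\int_0^{N^2}\sum_{i,b}d_iI_{i,b}\,dt\le3N^d+\ka X .
\end{equation}

We now show that $I_{i,b}$ controls $\gamma_{(i,b)}$. Let $P=\sum_\omega p$, $Q=\sum_\omega q$, $\bar p=p/P$ and $\bar q=q/Q$. If $H(\cdot|\cdot)$ denotes relative entropy, then
$$
\sum_\omega(p-q)\log\frac pq=(P-Q)\log\frac PQ+PH(\bar p|\bar q)+QH(\bar q|\bar p).
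$$
We have $\rho_{i,x}=P+r$ and $\rho_{i,y}=Q+r$, with $r=E\si_{i,x}\si_{i,y}\ge0$. Adding $r$ to the numerator and the denominator moves a ratio towards $1$. Hence $(P-Q)\log(P/Q)\ge(\rho_{i,x}-\rho_{i,y})\log(\rho_{i,x}/\rho_{i,y})$, and Pinsker's inequality gives
$$
I_{i,b}\ge QH(\bar q|\bar p)\ge\frac Q2\Big(\sum_\omega|\bar p-\bar q|\Big)^2 .
$$
Since $\gamma_{(i,b)}\le|P-Q|+Q\sum_\omega|\bar p-\bar q|$ and $Q\le1$, it follows that
$$
\gamma_{(i,b)}^2\le2(\rho_{i,x}-\rho_{i,y})^2+4I_{i,b}.
$$
Also $\gamma_x^2\le z_x$. The conclusion follows from \eqref{eq:energy}, \eqref{eq:I} and \eqref{eq:kill}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

We have $\rho_{1,x}\rho_{2,x}=z_x-\Cov(\si_{1,x},\si_{2,x})$. So \eqref{eq:kill} and \eqref{eq:cov} give
$$
X\le N^d/\ka+C_1gY,
$$
and Proposition \ref{prop:ent} then gives $Y\le19N^d+4C_1\ka gY$. Choose $c_0=1/(8C_1)$. As $Y$ is finite, we get $Y\le38N^d$ for $\ka=c_0/g$. Both assertions now follow, the first from Proposition \ref{prop:cov}.\qed

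\section{Convergence of the mean densities to the solution of the free boundary problem}\label{sec:PDE}

From now on time is macroscopic. We recall the standard theory of the equation $\partial_tw=\De\cD(w)$; see \cite{Br1}, \cite[Theorem 3.2]{Br2} and \cite{Va}. On functions with a given integral, it is the $H^{-1}$ gradient flow of the convex functional $\frac12\lan w,\cD(w)\ran$. For $|w_0|\le1$ it has a weak solution $w(t)=S_tw_0$, which is continuous in $H^{-1}$ and satisfies $|w|\le1$. The maps $S_t$ form a semigroup and preserve the integral, and
\begin{equation}\label{eq:standard}
\|S_tw_0-S_t\tilde w_0\|_1\le\|w_0-\tilde w_0\|_1,\qquad\|\partial_tw(t)\|_{-1}\le C/t .
\end{equation}
Uniqueness follows from the next lemma. Put $d_*=\min\{d_1,d_2\}$.

\begin{lem}\label{lem:stab}
Let $w,\tilde w$ be bounded weak solutions of $\partial_tw=\De\cD(w)$ and $\partial_t\tilde w=\De(\cD(\tilde w)+F)$, where $F$ is square integrable in space and time. Put $f=w-\tilde w$. Then $a=\lan f,1\ran$ is constant, $\|f\|_{-1}^2$ is absolutely continuous, and
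$$
\frac d{dt}\|f\|_{-1}^2\le-d_*\|f\|_2^2+C(a^2+\|F\|_2^2).
$$
\end{lem}

\begin{proof}
Writing the equation for each Fourier coefficient of $f$ and summing, we find
$$
\frac d{dt}\|f\|_{-1}^2=-2\lan f-a,\cD(w)-\cD(\tilde w)-F\ran .
$$
Now use $f\{\cD(w)-\cD(\tilde w)\}\ge d_*f^2$, $|\cD(w)-\cD(\tilde w)|\le C|f|$ and $\|f-a\|_2\le\|f\|_2$, together with Young's inequality.
\end{proof}

Since $|a|\le\|f\|_{-1}\le\|f\|_2$, the case $F=0$ gives
\begin{gather}
\sup_{t\ge0}\|S_tw_0-S_t\tilde w_0\|_{-1}^2+\int_0^1\|S_tw_0-S_t\tilde w_0\|_2^2\,dt\le C\|w_0-\tilde w_0\|_{-1}^2,\label{eq:S1}\\
\|S_tw_0-S_t\tilde w_0\|_{-1}\le e^{-d_*t/2}\|w_0-\tilde w_0\|_{-1}\quad\text{if }\lan w_0-\tilde w_0,1\ran=0.\label{eq:S2}
\end{gather}

\begin{lem}\label{lem:time}
For $0<\tau\le1$ there is $C_\tau$ such that $\|w(t+h)-w(t)\|_1\le C_\tau h$ for all $t\ge\tau$ and $h>0$.
\end{lem}

\begin{proof}
By \eqref{eq:standard}, $\|w(\frac\tau2+h)-w(\frac\tau2)\|_{-1}\le Ch/\tau$. By \eqref{eq:S1}, there is then $s\in[\tau/2,\tau]$ with $\|w(s+h)-w(s)\|_2\le C_\tau h$. The $L^1$ contraction carries the bound to all $t\ge s$.
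\end{proof}

Let $\si'(t)$ be the process with killing rate $K'=c_0N^2/g$ and a deterministic initial configuration, whose signed density we call $\eta_0$. In macroscopic time, this is the process of Theorem \ref{thm:weak}. Write $\rho_i(t)=E\si_i'(t)$.

\begin{prop}\label{prop:mean}
Let $w_0=\eta_0$. Then
$$
\sup_{t\le1}\|\rho_1(t)-\rho_2(t)-w(t)\|_{-1}^2+\sum_{i=1}^2\int_0^1\|\rho_i(t)-u_i(t)\|_2^2\,dt\le C\frac g{N^2}.
$$
\end{prop}

\begin{proof}
Put $\tilde w=\rho_1-\rho_2$, $\underline\rho=\min\{\rho_1,\rho_2\}$ and $U=d_1\rho_1-d_2\rho_2$. Then
\begin{equation}\label{eq:split}
\rho_1=\tilde w^++\underline\rho,\qquad\rho_2=\tilde w^-+\underline\rho,\qquad U=\cD(\tilde w)+(d_1-d_2)\underline\rho .
\end{equation}
Since $\underline\rho^2\le\rho_1\rho_2$, Theorem \ref{thm:weak} gives $\int_0^1\|\underline\rho\|_2^2dt\le N^{-d-2}X\le CgN^{-2}$.

By \eqref{eq:mean}, $\partial_t\tilde w=N^2\De^1U$. On step functions, $N^2\De^1$ acts as $\De A_N$, where $A_N$ is the Fourier multiplier
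$$
A_N(k)=\frac{\sum_j\sin^2(\pi k_j/N)}{\sum_j(\pi k_j/N)^2}\quad(k\ne0),\qquad A_N(0)=1 .
$$
It satisfies $0\le1-A_N(k)\le\min\{1,C|k|/N\}$. Let $\nabla^NU(x)=\{N(U(x+e_j)-U(x))\}_{j=1}^d$, and let $\tilde U(r)$ be the average of $U$ over the cube of side $1/N$ centered at $r$. Then $\|U-\tilde U\|_2\le CN^{-1}\|\nabla^NU\|_2$ and $\|\nabla\tilde U\|_2\le\|\nabla^NU\|_2$. Consequently
$$
\|(1-A_N)U\|_2\le\|U-\tilde U\|_2+CN^{-1}\|\nabla\tilde U\|_2\le CN^{-1}\|\nabla^NU\|_2 .
$$
Moreover $\int_0^1\|\nabla^NU\|_2^2dt\le C$ by \eqref{eq:energy}. We have thus shown that $\partial_t\tilde w=\De(\cD(\tilde w)+F)$, where
$$
F=(d_1-d_2)\underline\rho-(1-A_N)U,\qquad\int_0^1\|F\|_2^2\,dt\le CgN^{-2}.
$$
Apply Lemma \ref{lem:stab} with $f(0)=0$, and note that $|\rho_i-u_i|\le|\tilde w-w|+\underline\rho$ by \eqref{eq:split}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rate}}

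\emph{Step 1: one unit of time.}
Suppose first that $\si^N(0)$ is deterministic and $w_0=\eta^N(0)$. Let $\si'$ be the process of Proposition \ref{prop:mean} with the same initial configuration, and put $\eta'=\si_1'-\si_2'$. Couple $\si^N$ and $\si'$ by Theorem \ref{thm:couple}, with $\ka=K/N^2$ and $\ka'=c_0/g$. Using Lemma \ref{lem:green}(5), we get
$$
\sup_{t\le1}E\|\eta^N(t)-\eta'(t)\|_{-1}^2+\sum_i\int_0^1E\|\si_i^N(t)-\si_i'(t)\|_1^2\,dt\le C\varepsilon^2 .
$$
By Lemma \ref{lem:green}(1), (5) and Theorem \ref{thm:weak}, for $t\le1$,
$$
E\|\si_i'(t)-\rho_i(t)\|_{-1}^2\le2N^{-d-2}\sum_{x,y}G(x-y)\Cov(\si'_{i,x}(t),\si'_{i,y}(t))\le CgN^{-2}.
$$
Finally, comparing $\alpha_i^N$ with the step function $\si_i^N$, we have
$$
\|\alpha_i^N-u_i\|_{BL}\le CN^{-1}+\|\si_i^N-\si_i'\|_1+\sqrt2\|\si_i'-\rho_i\|_{-1}+\|\rho_i-u_i\|_2 .
$$
Together with Proposition \ref{prop:mean}, these bounds show that, for every deterministic initial configuration,
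\begin{equation}\label{eq:step}
\sup_{s\le1}E\|\eta^N(s)-S_s\eta^N(0)\|_{-1}^2+\sum_i\int_0^1E\big\|\alpha_i^N(s)-(S_s\eta^N(0))^{\pm}\big\|_{BL}^2\,ds\le C\varepsilon^2 .
\end{equation}
Here the sign is $+$ for $i=1$ and $-$ for $i=2$.

\emph{Step 2: proof of {\rm(1)}.}
Now let the initial law and $w_0$ be arbitrary. By the Markov property, \eqref{eq:step} can be applied from any starting time. Put $E_t=(E\|\eta^N(t)-S_t\eta^N(0)\|_{-1}^2)^{1/2}$. The functions $\eta^N(t)$ and $S_t\eta^N(0)$ have the same integral. So \eqref{eq:step} and \eqref{eq:S2} give
$$
E_{t+s}\le C\varepsilon+e^{-d_*s/2}E_t,\qquad t\ge0,\ 0\le s\le1 .
$$
Since $E_0=0$, it follows that $\sup_tE_t\le C\varepsilon$. Comparing $S_t\eta^N(0)$ with $w(t)$ by \eqref{eq:S1}, we obtain $E\|\eta^N(t)-w(t)\|_{-1}^2\le C\cR$.

For the second term of \eqref{eq:main}, apply \eqref{eq:step} from time $t$. It remains to observe that, by \eqref{eq:S1},
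$$
\int_0^1\big\|(S_s\eta^N(t))^\pm-w(t+s)^\pm\big\|_2^2\,ds\le C\|\eta^N(t)-w(t)\|_{-1}^2 .
$$

\emph{Step 3: proof of {\rm(2)}.}
In this step constants may also depend on $\tau,T,\fa$. We may assume $\fa\ge0$, $\tau\le1$ and $\cR\le1$. Put $Z(t)=\lan\alpha_i^N(t),\fa\ran$ and $\zeta(t)=\lan u_i(t),\fa\ran$.

Killings can only decrease $Z$. The exchanges contribute a drift bounded by $C$ and a martingale $M$. Their total rate is at most $CN^{d+2}$, and each changes $Z$ by at most $CN^{-d-1}$. By Doob's inequality, $M^*=\sup_{t\le T+1}|M(t)|$ satisfies $EM^*\le CN^{-d/2}\le C\varepsilon$.

Thus $Z(t)-Ct-M(t)$ is nonincreasing. For $0<h\le\tau/2$ and $t\in[\tau,T]$, this implies
$$
\frac1h\int_t^{t+h}Z\,ds-Ch-2M^*\le Z(t)\le\frac1h\int_{t-h}^tZ\,ds+Ch+2M^* .
$$
By Lemma \ref{lem:time}, $\zeta$ is Lipschitz continuous on $[\tau/2,\infty)$. Hence
$$
\sup_{\tau\le t\le T}|Z(t)-\zeta(t)|\le\Big(\frac1h\int_0^{T+1}|Z-\zeta|^2ds\Big)^{1/2}+Ch+2M^* .
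$$
Take expectations, use \eqref{eq:main} and choose $h=\frac\tau2\cR^{1/3}$.\qed

\subsection{Proof of Theorem \ref{thm:limit}}

By (A1), each Fourier coefficient of $\eta^N(0)-w_0$ tends to $0$ in probability, and hence in mean square, since $|\eta^N(0)-w_0|\le2$. The same bound shows that the frequencies $|k|>n$ contribute at most $n^{-2}$ to $\|\eta^N(0)-w_0\|_{-1}^2$. Together with (A2), this gives $\cR\to0$.

Theorem \ref{thm:rate}(2) now yields the convergence, uniformly on $[\tau,T]$, for each smooth test function. All the measures have mass at most $1$, and the test functions in the definition of $\|\cdot\|_{BL}$ can be approximated uniformly, to any accuracy, by finitely many smooth functions. The theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

For $0<|k|_\infty<N/2$ put
$$
F_{i,k}(t)=N^{-d}\sum_x\si^N_{i,x}(t)e^{-2\pi\sqrt{-1}\,k\cdot x/N},\qquad
\ell_k=4N^2\sum_j\sin^2(\pi k_j/N)\ge16|k|^2 .
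$$
The $k$th Fourier coefficient of the step function $\eta^N(t)$ is $F_{1,k}(t)-F_{2,k}(t)$ multiplied by a deterministic factor of modulus at least $(2/\pi)^d$.

\emph{The bound $\mathcal E_1\ge cg/N^2$.}
Take $\si^N_2(0)=0$, and draw $\si^N_1(0)$ from the Bernoulli measure of density $1/2$, which is stationary. Then $E|F_{1,k}(t)|^2=N^{-d}/4$ for all $t$, and $E[F_{1,k}(1)\,|\,\si^N(0)]=e^{-d_1\ell_k}F_{1,k}(0)$. So the conditional variance of $F_{1,k}(1)$ given $\si^N(0)$ has mean $(1-e^{-2d_1\ell_k})N^{-d}/4\ge cN^{-d}$. Since $S_1\eta^N(0)$ is a function of $\si^N(0)$,
$$
E\|\eta^N(1)-S_1\eta^N(0)\|_{-1}^2\ge cN^{-d}\sum_{0<|k|_\infty<N/2}|k|^{-2}\ge cgN^{-2}.
$$
The same lower bound must then hold for at least one initial configuration.

\emph{The bound $\mathcal E_2\ge c/K$.}
We may assume $K<\infty$. Start with both types at every site, so that $w=0$. Each particle is killed at rate at most $K$, and hence
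$$
E\|\alpha_1^N(t)-u_1(t)\|_{BL}\ge E\lan\alpha_1^N(t),1\ran\ge e^{-Kt}.
$$
Squaring and integrating over $[0,1]$ gives the claim. This example also shows that Theorem \ref{thm:limit} fails if $K$ stays bounded along a subsequence.

\emph{The case $d_1\ne d_2$.}
It remains to prove $\mathcal E_1\ge c/K$ for $K<\infty$. Let $\beta=|e^{-d_1}-e^{-d_2}|>0$ and $n=\lceil(K/2\beta)^{1/2}\rceil$, so that $n^2\le CK$. If $n\ge N/2$, then $1/K\le CN^{-2}$ and the first bound suffices. Otherwise take $k=ne_1$ and
$$
\si^N_{1,x}(0)=\si^N_{2,x}(0)=1_{\{\cos(2\pi nx_1/N)>0\}} .
$$
Again $w=0$. The function $\cos(2\pi nx_1/N)$ has average $0$ and its square has average $1/2$. Its positive part therefore has average at least $1/4$, and so $|F_{1,k}(0)|=|F_{2,k}(0)|\ge1/4$.

By \eqref{eq:mean}, $\frac d{dt}EF_{i,k}=-d_i\ell_kEF_{i,k}-Kr(t)$, where $|r(t)|\le1$ and $r$ does not depend on $i$. Solving these equations up to time $t=1/\ell_k$, and using $\ell_k\ge16n^2\ge8K/\beta$, we find
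$$
|EF_{1,k}(t)-EF_{2,k}(t)|\ge\frac\beta4-\frac K{\ell_k}\ge\frac\beta8 .
$$
Thus $E\|\eta^N(t)\|_{-1}^2\ge c/n^2\ge c/K$.\qed

\end{document}
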